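\documentclass{amsart}

\usepackage{amsthm, amssymb, amsmath, amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Spinc}{\mathrm{Spin}^c}

\begin{document}
\title[The geometric surgery exact sequence]{A short proof of the geometric surgery exact sequence of Deeley and Goffeng}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deeley and Goffeng placed their geometric version of the Higson--Roe surgery group in a six-term exact sequence with the assembly map of a bundle of modules over a Banach algebra. We give a short, self-contained proof of this theorem in its full generality. If only the bordism relation is imposed, the sequence is exact by the classical argument for a pair of spaces. Modification by the normal bundle in a Euclidean space of large dimension maps this bordism sequence to itself and turns equivalence of cycles into equality. Exactness at all six places follows at once.
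\end{abstract}

\maketitle

\section*{Introduction}
\noindent
Baum, Oyono-Oyono, Schick and Walter say of their model for equivariant $K$-homology \cite{BOOSW}:
\begin{quote}
``The main point of the construction is its simplicity [\dots].''
\end{quote}
Our aim is to bring the same simplicity to the exact sequence that relates geometric $K$-homology to the surgery group.

Let $X$ be a space, $B$ a unital Banach algebra and $\cL\to X$ a locally trivial bundle of finitely generated projective $B$-modules. Twisting the cycles of Baum and Douglas \cite{BD} by $\cL$ defines an assembly map $\mu_\cL$. Deeley and Goffeng \cite{DG} used manifolds with boundary to define a relative group $\cS_*^{geo}(X;\cL)$ for this map. It is modelled on the analytic surgery group of Higson and Roe \cite{HR}, with which it is compared in \cite{DG3}. The main theorem of \cite{DG} (Theorem 3.8 there) says that the following sequence is exact:
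\begin{equation}
\label{sixterm}
\begin{CD}
K_0^{geo}(X) @>\mu_\cL>> K_0^{geo}(pt;B) @>r>>  \cS^{geo}_0(X;\cL)\\
@AA\delta A @. @VV\delta V \\
\cS^{geo}_1(X;\cL) @<r<<  K_1^{geo}(pt;B) @<\mu_\cL<< K_1^{geo}(X).
\end{CD}
\end{equation}

The difficulty is that a cycle representing zero need not bound. It is only joined to the empty cycle by a chain of bordisms and vector bundle modifications. The established remedy is an auxiliary relation, \emph{normal bordism}, which goes back to Jakob \cite{Jak} and Raven \cite{Rav}. It is used in \cite{DG} and, for related groups, in \cite{Bar,Dee1,DeeRZ,DeeBS}. One first shows, for each kind of cycle, that normal bordism is transitive and agrees with the defining relation; for this \cite{DG} refers to \cite[Section 4.5]{Rav} and \cite[Proposition 4.17]{DeeRZ}. Three separate arguments, each mixing modifications with bordisms, then give exactness. They draw on exact sequences in relative $K$-theory, and one of them must correct a normal bundle that does not extend from the boundary.

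We keep bordism and modification apart. Modulo bordism alone, the cycles form a long exact sequence; write $d$ for any of its maps. Let $N_nx$ be the modification of a cycle $x$ by its normal bundle in $\R^n$. Fixing the ambient dimension $n$ makes $N_n$ a homomorphism of bordism groups, and for large $n$ we have
\[
N_nx\sim x,\qquad dN_n=N_{n'}d,\qquad x\sim y\ \Longrightarrow\ N_nx=N_ny,
\]
where $\sim$ is the Baum--Douglas relation and $n'=n+\deg d$. Hence $dx\sim 0$ gives $dN_nx=0$, so that $x\sim N_nx=dz$ for some $z$. This proves exactness everywhere in \eqref{sixterm}. No auxiliary relation has to be shown transitive, and no bundle has to be corrected. Odd $K$-groups, Bott periodicity and the Thom isomorphism are not used. From \cite{DG} we take only definitions.

The geometric ingredients are not new. Modifying by a normal bundle is the idea of \cite{Jak,Rav}, and the implication displayed above is a form of their criterion. The constructions in Proposition \ref{bordismsequence} are those of Conner and Floyd \cite{CF}, and they also occur inside the proof in \cite{DG}. Lemma \ref{drill} is a fibrewise variant of a known argument with tubular neighbourhoods (cf.\ \cite{Jak} and \cite[Theorem 4.1]{BOOSW}); it replaces both \cite[Lemma 4.4.3]{Rav} and \cite[Proposition 4.3.2]{Rav}. Bordism groups with $K$-theory data were used by Baum, Higson and Schick \cite{BHS} to compare geometric and analytic $K$-homology. What we add is the use of normal modification as a map from the bordism exact sequence to itself.

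\subsection*{The content of the paper}
Section \ref{prelim} contains the facts about bundles that we need. In Section \ref{cycles} we recall the cycles and construct the one bordism in which modifications appear. The theorem is proved in Section \ref{assembly}. We work with cycles that carry $K$-theory classes. Appendix \ref{bundledata} gives the standard translation to Baum--Douglas cycles that carry bundles.

\section{Preliminaries}
\label{prelim}

Throughout, $X$ is any topological space, $B$ is a unital complex Banach algebra and $\cL\to X$ is a \emph{$B$-bundle}, that is, a locally trivial bundle of finitely generated projective $B$-modules. Over a compact Hausdorff space $Z$, every $B$-bundle is a summand of a trivial bundle $B^a$. The Grothendieck group of $B$-bundles over $Z$ is denoted by $K^0(Z;B)$.

\subsection{Relative $K$-theory}
Let $Z$ be a finite CW-complex, $Q$ a subcomplex and $g:Q\to X$ a continuous map. For a complex vector bundle or $K$-theory class $E$ on $Q$, put $E_\cL:=E\otimes g^*\cL$.

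\begin{define}[{\cite[Subsection 1.3]{DG}}]
A \emph{cocycle} $c=(\cE,\cE',E,E',\alpha)$ consists of $B$-bundles $\cE,\cE'$ on $Z$, complex vector bundles $E,E'$ on $Q$, and an isomorphism
\[\alpha:\cE|_Q\oplus E'_\cL\to \cE'|_Q\oplus E_\cL.\]
Write $c\simeq c'$ if $c$ becomes isomorphic to $c'$ after a homotopy of $\alpha$ through isomorphisms. Call $c$ \emph{elementary} if it is isomorphic to some $(\cE,\cE,E,E,\id)$, and put $c^{op}:=(\cE',\cE,E',E,\alpha^{-1})$. The group $K^0(Z,Q;\mu_\cL)$ is the Grothendieck group of $\simeq$-classes under direct sum, divided by the degenerate cocycles, that is, by the elementary cocycles and the cocycles $c\oplus c^{op}$.
\end{define}

The isomorphism in $c\oplus c^{op}$ is the flip of the two summands composed with the involution $J(s,t)=(\alpha^{-1}t,\alpha s)$. The path $\frac12(1+J)+\frac12e^{i\theta}(1-J)$, $0\le\theta\le\pi$, joins the identity to $J$, so $c\oplus c^{op}$ is homotopic to an elementary cocycle. Therefore every class is represented by a cocycle, and
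\begin{equation}
\label{equalclasses}
[c_1]=[c_2]\iff c_1\oplus e_1\simeq c_2\oplus e_2\ \text{ for some elementary } e_1,e_2.
\end{equation}

Classes pull back along maps of pairs, and tensoring with vector bundles makes $K^0(Z,Q;\mu_\cL)$ a $K^0(Z)$-module. For $Q=\emptyset$ it is $K^0(Z;B)$. A class $\xi=[c]$ has components
\[\xi_B:=[\cE]-[\cE']\in K^0(Z;B),\qquad \xi_\C:=[E]-[E']\in K^0(Q).\]
The next lemma is proved by the usual stabilization and clutching arguments (cf.\ \cite{Kar}).

\begin{lemma}
\label{klemma}
\leavevmode
\begin{enumerate}
\item A pair $(\zeta,\eta)\in K^0(Z;B)\oplus K^0(Q)$ has the form $(\xi_B,\xi_\C)$ if and only if $\zeta|_Q=\eta_\cL$.
\item If $Z=Q$, then $\xi\mapsto\xi_\C$ is an isomorphism onto $K^0(Q)$.
\item Let $Z$ be the union of subcomplexes $Z_1,Z_2$ and put $Q_i:=Q\cap Z_i$. Two classes on $(Z_1,Q_1)$ and $(Z_2,Q_2)$ that agree on $(Z_1\cap Z_2,Q_1\cap Q_2)$ are the restrictions of a class on $(Z,Q)$.
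\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $\zeta=[\cE]-[\cE']$ and $\eta=[E]-[E']$. The equation $\zeta|_Q=\eta_\cL$ says exactly that an isomorphism $\alpha$ exists once some $B^a$ is added to both $\cE$ and $\cE'$.

(2) The map is onto by (1). If $\xi_\C=0$, stabilize so that $E=E'$ and add the elementary cocycle $(E_\cL,E_\cL,0,0,\id)$. The resulting isomorphism
\[(\cE\oplus E_\cL)\oplus E_\cL\to(\cE'\oplus E_\cL)\oplus E_\cL\]
is the identity on the middle summand and $\alpha$ on the outer two. Conjugation by rotations of $E_\cL\oplus E_\cL$ deforms it to $\alpha\oplus\id$. This gives an elementary cocycle, since $\alpha$ is defined on all of $Z$.

(3) By adding elementary cocycles, represent the two classes by cocycles $c_1,c_2$ whose primed bundles are trivial. Over the intersection, choose $e_1,e_2$ as in \eqref{equalclasses}. Adding the same elementary cocycle to both, we make the bundles of $e_1$ trivial. A comparison of the primed bundles shows that those of $e_2$ are then stably trivial. After adding trivial bundles to both, each $e_i$ thus has the form $(B^a,B^a,\C^b,\C^b,\id)$, so it extends over $Z_i$ and can be absorbed into $c_i$. Now $c_1\simeq c_2$ over the intersection. The homotopy involved is one of sections of a fibre bundle, so it extends from the subcomplex $Q_1\cap Q_2$ to $Q_1$. After this homotopy $c_1$ and $c_2$ are isomorphic over the intersection, and we glue them along the isomorphism.
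\end{proof}

\subsection{Spin$^c$ vector bundles}
We use two classical facts.
\begin{enumerate}
\item[(S)] The stable classes of spin$^c$ vector bundles over a finite CW-complex $Z$ form the abelian group $[Z,B\Spinc]$. If $m>\dim Z$, each stable class contains exactly one isomorphism class of spin$^c$ bundles of rank $m$. (Indeed, $\Spinc(j+1)/\Spinc(j)=S^j$, so the map $B\Spinc(m)\to B\Spinc$ is $m$-connected.)
\item[(T)] A spin$^c$ bundle $V\to Z$ of even rank has a compactly supported Thom class $\beta_V\in K^0(V)$. It is natural under pullback, and $\beta_{V'\oplus V}=\beta_{V'}\beta_V$ \cite[Sections 11--12]{ABS}.
\end{enumerate}
When $V$ is an open subset of a compact space, we also write $\beta_V$ for the extension by zero. By radial rescaling, $\beta_V$ is itself extended by zero from the open unit ball bundle of $V$.

\section{Geometric cycles and bordism}
\label{cycles}

Manifolds are smooth and compact, and corners are straightened as in \cite{CF}. The definitions below are those of \cite[Section 2]{DG}.

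\begin{define}
An \emph{absolute cycle} for $(X;B)$ is a triple $(M,\zeta,f)$, where $M$ is a closed spin$^c$ manifold, $\zeta\in K^0(M;B)$ and $f:M\to X$ is continuous. It \emph{bounds} if $M=\partial Z$ for a spin$^c$ manifold $Z$ over which $\zeta$ and $f$ extend.

A \emph{relative cycle} for $(X;\cL)$ is a triple $(W,\xi,f)$, where $W$ is a spin$^c$ manifold with boundary, $f:\partial W\to X$ is continuous and $\xi\in K^0(W,\partial W;\mu_\cL)$. It \emph{bounds} if $W$ is a codimension zero submanifold of the boundary of a spin$^c$ manifold $Z$, the map $f$ extends over $Q:=\partial Z\setminus\operatorname{int}W$, and $\xi$ extends to a class in $K^0(Z,Q;\mu_\cL)$.

Two cycles $x,y$ are \emph{bordant} if $x\sqcup -y$ bounds, where $-y$ has the opposite spin$^c$ structure.
\end{define}

Bordism is an equivalence relation. Cylinders give reflexivity, and reversing the spin$^c$ structure gives symmetry. For transitivity, glue two bordisms along their common cycle; the classes glue by Lemma \ref{klemma}(3), with $Q=\emptyset$ in the absolute case. So the $k$-dimensional cycles for $(X;\C)$, $(pt;B)$ and $(X;\cL)$ give three abelian groups under disjoint union,
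\[\Omega_k(X),\qquad \Omega_k(pt;B),\qquad \Omega_k(X;\cL),\]
in which a cycle represents zero exactly when it bounds. A general cycle may have components of different dimensions of the same parity, and its class then lies in the corresponding direct sum. When an argument applies to all three kinds of cycle, we write $(W,\xi,f)$ for the cycle and $\Omega_k$ for the group.

Let $V\to W$ be a spin$^c$ bundle of even rank, and let $\pi:W^V\to W$ be the unit sphere bundle of $\R\oplus V$. As the fibrewise boundary of the disc bundle $D(\R\oplus V)$, it has a spin$^c$ structure for which
\begin{equation}
\label{tangent}
\R\oplus TW^V\cong\pi^*(\R\oplus V\oplus TW).
\end{equation}
Stereographic projection identifies $V$ with the complement in $W^V$ of the section $(-1,0)$.

\begin{define}
\label{groups}
The \emph{modification} of $x=(W,\xi,f)$ by $V$ is
\[x^V:=(W^V,\pi^*\xi\cdot\beta_V,f\circ\pi).\]
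Let $\sim$ be the equivalence relation generated by bordism and $x\sim x^V$. The $\sim$-classes of the three kinds of cycle, graded by the parity of the dimension, form $K_*^{geo}(X)$, $K_*^{geo}(pt;B)$ and $\cS_*^{geo}(X;\cL)$. Addition is disjoint union.
\end{define}

The next lemma says that the sphere bundle in a modification can be replaced by any bundle that contains $V$ and bounds fibrewise.

\begin{lemma}
\label{drill}
Let $x_i=(W,\xi_i,f)$, $1\le i\le l$, be cycles of one kind. Let $Y\to W$ be a smooth bundle of compact manifolds with boundary, with a spin$^c$ structure on its vertical tangent bundle, and let $p:P\to W$ be its fibrewise boundary. Suppose that spin$^c$ bundles $V_1,\dots,V_l$ of even rank are embedded over $W$ as disjoint open subsets of $P$, preserving the spin$^c$ structures. Then
\[\Big(P,\ \sum_i p^*\xi_i\cdot\beta_{V_i},\ f\circ p\Big)\quad\text{is bordant to}\quad x_1^{V_1}\sqcup\dots\sqcup x_l^{V_l}.\]
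\end{lemma}

\begin{proof}
Choose a fibrewise collar $(-2,2]\times P\subseteq Y$, with $P=\{2\}\times P$. From each $(-2,2]\times V_i$ remove the ball bundle $\{t^2+|v|^2<1\}$. What remains of $Y$ is a bundle $q:Z\to W$ with fibrewise boundary $P\sqcup-W^{V_1}\sqcup\dots\sqcup-W^{V_l}$. The tube
\[T_i:=\big\{(t,v)\in(-2,2]\times V_i\ :\ |v|<1,\ t\ge\sqrt{1-|v|^2}\big\}\]
is open in $Z$ and projects properly onto the open unit ball bundle of $V_i$. Pull the Thom class back to $T_i$ and extend it by zero to a class $b_i\in K^0(Z)$. The tube meets $P$ in the unit ball bundle of $V_i$, meets $W^{V_i}$ in the hemisphere $t>0$, and misses the other sphere bundles. So $b_i$ restricts to $\beta_{V_i}$ on both $P$ and $W^{V_i}$, and to zero on $W^{V_j}$ for $j\ne i$. Hence $Z$, with the class $\sum_i q^*\xi_i\cdot b_i$ and the map $f\circ q$, is the required bordism. In the relative case $Q=q^{-1}(\partial W)$.
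\end{proof}

\section{Exactness and the assembly map}
\label{assembly}

The maps in \eqref{sixterm} are given on cycles by
\begin{gather*}
\mu_\cL(M,\eta,f):=(M,\eta_\cL),\qquad r(M,\zeta):=(M,\zeta,\emptyset),\\
\delta(W,\xi,f):=(\partial W,\xi_\C,f).
\end{gather*}
They preserve disjoint unions and opposites. They also take bounding cycles to bounding cycles; for $\delta$, the part $Q$ of $\partial Z$ is the null-bordism. Since tensoring with $\cL$ and taking components are $K^0$-linear,
\begin{equation}
\label{commute}
\mu_\cL(x^V)=(\mu_\cL x)^V,\qquad r(x^V)=(rx)^V,\qquad \delta(x^V)=(\delta x)^{V|_{\partial W}}.
\end{equation}
So the three maps are defined both on bordism classes and on $\sim$-classes.

\subsection{The bordism sequence}

\begin{prop}
\label{bordismsequence}
The sequence
\[\cdots\to\Omega_k(X)\xrightarrow{\mu_\cL}\Omega_k(pt;B)\xrightarrow{r}\Omega_k(X;\cL)\xrightarrow{\delta}\Omega_{k-1}(X)\to\cdots\]
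is exact.
\end{prop}

\begin{proof}
By Lemma \ref{klemma}(1), a cycle $(M,\eta,f)$ has the form $\delta(W,\xi,f)$ if and only if $(M,\eta_\cL)$ bounds. Thus $\ker\mu_\cL=\operatorname{im}\delta$.

A null-bordism of $r(M,\zeta)$ consists of a manifold $Z$ with $\partial Z=M\sqcup Q$, a map $g:Q\to X$ and a class $\xi$ on $(Z,Q)$ with $\xi_B|_M=\zeta$. By Lemma \ref{klemma}(1), one exists if and only if $(M,\zeta)\sqcup\mu_\cL(Q,\eta,g)$ bounds for some cycle $(Q,\eta,g)$. Thus $\ker r=\operatorname{im}\mu_\cL$.

Clearly $\delta r=0$. Suppose that $\delta(W,\xi,f)$ is the boundary of $(Q,\eta,g)$, and put $M:=W\cup_{\partial W}-Q$. By Lemma \ref{klemma}(2), $\eta$ lifts to a class on $(Q,Q)$, and this lift agrees with $\xi$ on $(\partial W,\partial W)$. By Lemma \ref{klemma}(3), the two glue to a class $\hat\xi$ on $(M,Q)$. Its pullback to $([0,1]\times M,\{1\}\times Q)$ gives a bordism between $(W,\xi,f)$ and $r(M,\hat\xi_B)$. Thus $\ker\delta=\operatorname{im}r$.
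\end{proof}

\subsection{Normal modification}
Let $x=(W,\xi,f)$ be a $k$-dimensional cycle of any kind, and let $n\ge2k+2$ have the same parity as $k$. By (S), the stable class $-[TW]$ contains a spin$^c$ bundle $\nu_n(W)$ of rank $n-k$, unique up to isomorphism. Define
\[N_nx:=x^{\nu_n(W)}.\]
This operation preserves disjoint unions. Suppose that $Z$ is a null-bordism of $x$. As $n-k>\dim Z$, the class $-[TZ]$ contains a bundle of rank $n-k$, and by uniqueness this bundle restricts to $\nu_n(W)$. Modifying $Z$ by it gives a null-bordism of $N_nx$. We therefore have homomorphisms
\[N_n:\Omega_k\to\Omega_n.\]
We extend $N_n$ additively to cycles with components of different dimensions. Below, ``for large $n$'' means for all sufficiently large $n$ of the parity of the cycles in question; the bound may depend on the cycles.

\begin{prop}
\label{normal}
Let $x$ and $y$ be cycles of the same kind and parity. The following hold for large $n$, with equalities taken in the bordism groups.
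\begin{enumerate}
\item $N_nx\sim x$.
\item $\mu_\cL N_nx=N_n\mu_\cL x$, or $rN_nx=N_nrx$, or $\delta N_nx=N_{n-1}\delta x$, according to the kind of $x$.
\item If $x\sim y$, then $N_nx=N_ny$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) holds because $N_nx$ is a modification of $x$. Part (2) follows from \eqref{commute}, since $\nu_n(W)|_{\partial W}\cong\nu_{n-1}(\partial W)$ by uniqueness.

In (3), $x$ and $y$ are joined by finitely many bordisms and modifications, and $N_n$ respects bordism. So we may assume that $y=x^V$ and that $W$ is connected. Let $V'\to W$ be the bundle of rank $n-\dim W^V$ in the stable class $-[V\oplus TW]$. Uniqueness and \eqref{tangent} give
\[\nu_n(W)\cong V'\oplus V,\qquad \nu_n(W^V)\cong\pi^*V'.\]
The manifold of $N_n(x^V)$ is therefore the bundle $p:P=W^{V'}\times_WW^V\to W$. It is the fibrewise boundary of $D(\R\oplus V')\times_WW^V$, and it contains $V'\oplus V$ as an open subset. By (T) and Lemma \ref{drill} with $l=1$,
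\[N_n(x^V)=(P,\ p^*\xi\cdot\beta_{V'\oplus V},\ f\circ p)=x^{V'\oplus V}=N_nx\quad\text{in }\Omega_n.\qedhere\]
\end{proof}

By (1) and (3), $x\sim y$ if and only if $N_nx=N_ny$ for large $n$. As $N_n$ is additive, this also confirms that $\sim$ is compatible with disjoint union, so that Definition \ref{groups} defines quotient groups of the bordism groups.

\subsection{The six-term sequence}

\begin{theorem}[{cf.\ \cite[Theorem 3.8]{DG}}]
\label{main}
For every topological space $X$, every unital Banach algebra $B$ and every $B$-bundle $\cL\to X$, the sequence \eqref{sixterm} is exact.
\end{theorem}

\begin{proof}
Let $d'$ and $d$ be consecutive maps in \eqref{sixterm}. By Proposition \ref{bordismsequence}, $dd'=0$ already on bordism classes. Conversely, let $x$ be a cycle with $dx\sim\emptyset$. Put $n'=n-1$ if $d=\delta$, and $n'=n$ otherwise. For large $n$, parts (2) and (3) of Proposition \ref{normal} give
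\[dN_nx=N_{n'}dx=0\]
in the bordism group. By Proposition \ref{bordismsequence}, $N_nx$ is bordant to $d'z$ for some cycle $z$. Hence $x\sim N_nx\sim d'z$.
\end{proof}

\appendix

\section{Cycles with bundle data}
\label{bundledata}

The group $\cS_*^{geo}(X;\cL)$ is defined in \cite{DG} with $K$-theory classes, as above. The absolute groups are defined there with bundles in place of classes. In that version one adds the relation
\[(M,\cE_1,f)\sqcup(M,\cE_2,f)\sim(M,\cE_1\oplus\cE_2,f),\]
and modification uses the Bott bundle $H_V\to W^V$ of \cite{BD}. It satisfies $[H_V]=\beta_V+\pi^*[H_0]$, where $H_0$ is the restriction of $H_V$ to the section at infinity. By smooth approximation, it does not matter whether bundles are smooth or continuous. The two versions are known to agree (see \cite{Rav} and \cite[Lemmas 2.8 and 3.5]{BOOSW}). We include a proof that covers Banach algebra coefficients.

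\begin{prop}
The map $(M,\cE,f)\mapsto(M,[\cE],f)$ is an isomorphism from the group of absolute cycles for $(X;B)$ defined with bundles to the group defined with classes.
\end{prop}

\begin{proof}
Apply Lemma \ref{drill} to $Y=D^3\times M$, with $V_1,V_2\cong\R^2\times M$ given by two disjoint open discs in $S^2$. Both Thom classes extend to the Bott class of $S^2$. So $(M,\zeta_1+\zeta_2,f)^{\R^2}$ is bordant to $(M,\zeta_1,f)^{\R^2}\sqcup(M,\zeta_2,f)^{\R^2}$, and the $\sim$-class of $(M,\zeta,f)$ is additive in $\zeta$.

In the other direction, send $(M,[\cE]-[\cE'],f)$ to $(M,\cE,f)\sqcup(-M,\cE',f)$. By the direct sum relation, the result does not depend on the choice of $\cE$ and $\cE'$. Both maps respect bordism. They respect modification because, by additivity, the two notions of modification differ by cycles $(M^V,\pi^*(\cE\otimes H_0),f\circ\pi)$, and these bound $D(\R\oplus V)$. By additivity again, the maps are mutually inverse.
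\end{proof}

Under this isomorphism, the maps $\mu_\cL$, $r$ and $\delta$ of Section \ref{assembly} become those of \cite[Proposition 3.1]{DG}.

\end{document}
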